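\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\numberwithin{equation}{section}
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newcommand\RR{\mathbb R}
\newcommand\MM{\mathcal M}
\newcommand\BB{\mathcal B}
\newcommand\del{\partial}
\newcommand\lam{\lambda}
\newcommand\lamb{\overline\lambda}
\newcommand\dd{\mathfrak d}
\newcommand\TV{\operatorname{TV}}
\newcommand\sR{\mathsf R}
\newcommand\sC{\mathsf C}
\newcommand\sN{\mathsf N}

\begin{document}

\title{The Cauchy problem for hyperbolic systems with a kinetic relation:\\ global existence and a sharp threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct global nonclassical entropy solutions to strictly hyperbolic systems with a concave-convex field and a kinetic relation. First, we extend the stability theorem of Kardhashi, Laforest, and LeFloch from one splitting--merging pattern to any finite number of interacting phase boundaries. The variation of the remaining waves may be large compared with the strength of these boundaries. Second, when the other wave families preserve the phases, we prove existence for \emph{all} data of small total variation, provided the slope of the kinetic function is bounded in modulus by a constant below the root $\beta_*=0.6823\ldots$ of $\beta^3+\beta=1$. In both cases the kinetic relation is shown to hold in the limit. Third, we show that the restrictions in the second theorem cannot be removed from its total variation estimate. In particular, for every slope between $\beta_*$ and $1$, the total variation of an arbitrarily small solution can become infinite in finite time.
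\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Objective of this paper}

Undercompressive shocks model phase boundaries, and they are selected by a kinetic relation. This notion comes from continuum physics \cite{AK}. Hayes and LeFloch \cite{HL} used it to solve the Riemann problem for strictly hyperbolic systems.

For scalar equations, the Cauchy problem was solved by Amadori, Baiti, LeFloch, and Piccoli \cite{ABLP,BLP} and revisited by Laforest and LeFloch \cite{LL}. For systems, the existence results that we know of concern special models or perturbations of a given wave pattern; see \cite{L93,CC} and the survey \cite{Lsurvey}. The closest to ours is due to Kardhashi, Laforest, and LeFloch \cite{KLL}, who built on the scalar analysis of LeFloch and Shearer \cite{LS}. They consider one shock which splits into a nonclassical and a classical shock and merges again, under a perturbation whose variation is a small fraction of its strength. They propose, as a long-term goal, an existence theorem for general data of small variation.

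Here we
\begin{itemize}
\item replace the single pattern by arbitrarily many interacting phase boundaries and waves of comparable strength;
\item prove the theorem for general small data under two structural conditions;
\item show that, without either condition, small data do not yield a bound on the total variation.
\end{itemize}

\subsection{Background on concave-convex systems}

Consider the system and the entropy inequality
\begin{equation}\label{sys}
\del_tu+\del_xf(u)=0,\qquad \del_tU(u)+\del_xF(u)\le0 .
\end{equation}
The flux $f$ and the entropy pair $(U,F)$ are $C^\infty$ near $0\in\RR^N$, and $D^2U>0$. The matrix $Df$ has eigenvalues $\lam_1<\dots<\lam_N$ and eigenvectors $r_1,\dots,r_N$. Put $g_j=\nabla\lam_j\cdot r_j$.

One family $i$ is \emph{concave-convex}: $g_i(0)=0$ and $\nabla g_i\cdot r_i>0$. We straighten $r_i$ by choosing coordinates $(\mu,z)\in\RR\times\RR^{N-1}$, centered at the origin, in which
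$$
r_i=\del_\mu,\qquad \MM:=\{g_i=0\}=\{\mu=0\}.
$$
The two sides of $\MM$ are the \emph{phases}. We assume that each family $j\ne i$ either is linearly degenerate or satisfies $|g_j|\ge|\mu|/C$. This covers genuinely nonlinear fields. It also covers elastodynamics with the stress $w+w^3$, where both fields degenerate on the same manifold.

\subsection{Main results in this paper}

Theorem~\ref{thmB} applies to all these systems. Fix any $M$. Small data with $|\mu|\ge\rho$ and total variation at most $M\rho$ give a global solution, provided their values lie close enough to one integral curve of $r_i$. The stability of a splitting--merging pattern is the case of one phase boundary (Corollary~\ref{cor}). Theorem~\ref{thmA} applies to systems whose other families leave $\MM$ invariant, and allows every small datum if the kinetic slope is below $\beta_*$. Theorems~\ref{thmC} and~\ref{thmD} are the counterexamples. Blow-up of the variation was previously known for scalar equations at the limiting slope $-1$; see \cite{Lsurvey}.

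We start from the idea, due to \cite{BLP,LL} and used in \cite{KLL}, of measuring waves after folding one phase onto the other. We add two corrections to this strength, and both are \emph{exactly} additive when a shock splits. The first is cubic and pays for the waves emitted when two shocks collide. It is a local substitute for the cubic potentials of \cite{Liu,IL,BB}. The second pays for the mutual annihilation of two phase boundaries, and this is where $\beta_*$ appears. No potential between waves of the same family is then needed. We use Glimm's scheme and his potential between different families \cite{Glimm}. To pass to the limit in the kinetic relation we use balance laws for wave measures, in the spirit of \cite{GL}.

No estimate of \cite{KLL} is used, and our framework differs from theirs in three ways. We do not impose their optional nucleation criterion. We state the contraction property as a bound on the slope, which is the form used in their estimate for a wave crossing a nonclassical shock. We also exclude a second inflection manifold through the origin; in \cite{KLL} the small waves are taken to be classical. Uniqueness is not addressed, and the borderline slope $\beta_*$ remains open.

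Section~\ref{S2} describes the Riemann solver, Section~\ref{S3} contains the existence theory, and Section~\ref{S4} the counterexamples.

\section{Nonclassical Riemann solver}\label{S2}

\subsection{Background and notation}

Distances and variations are measured in the coordinates $(\mu,z)$. All states lie in a ball $\BB(C\delta)$ about the origin, with $\delta$ small. The constants in $C$, $O(\cdot)$, and $\lesssim$ depend only on the system and the kinetic function.

Let $u=(a,z)$. Denote by $H(u,b)$ the point of the $i$-Hugoniot curve of $u$ at which $\mu=b$, and by $\lamb(u,b)$ the shock speed. Both are smooth. With $s=b-a$, the standard expansions \cite[Chap.~VI]{Lbook} read
\begin{equation}\label{hug}
H(u,b)=\big(b,\,z+O(s^3)\big),\qquad
\lamb=\lam_i+\tfrac s2\del_\mu\lam_i+\tfrac{s^2}6\big(\del_\mu^2\lam_i+O(\del_\mu\lam_i)\big)+O(s^3).
\end{equation}
Hence, for some $\alpha(z)>0$,
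\begin{equation}\label{speed}
\lamb(u,b)=\lam_i(0,z)+\alpha(z)(a^2+ab+b^2)+O(|a|^3+|b|^3).
\end{equation}
In particular $\lamb(u,\cdot)$ is strictly convex.

Apply the implicit function theorem to the smooth function $(\lamb(u,b)-\lamb(u,c))/(b-c)$. Its zero $c=b^*(u,b)$ is a smooth decreasing involution in $b$, and
\begin{equation}\label{star}
b^*=-a-b+O(a^2+b^2).
\end{equation}
The fixed point of this involution is $\mu^\natural(u)=-a/2+O(a^2)$. The Rankine--Hugoniot relation at a fixed speed is transitive, so
\begin{equation}\label{three}
H\big(H(u,b),b^*\big)=H(u,b^*),
\end{equation}
and the three shocks in \eqref{three} have the same speed.

The derivative in $b$ of the entropy production $-\lamb[U]+[F]$ is $\del_b\lamb$ times the relative entropy of $u$ with respect to $H(u,b)$. By \eqref{speed}, the production therefore equals
\begin{equation}\label{prod}
(b-a)^3\big(\alpha_1(z)(a+b)+O(a^2+b^2)\big),\qquad \alpha_1>0 .
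\end{equation}

\subsection{Kinetic relation}

We make the following assumption throughout.
\begin{itemize}
\item[(K)] The kinetic function $\mu^\flat$ is Lipschitz continuous, vanishes on $\MM$, and satisfies $|\mu^\flat|\ge|\mu^\natural|$. For some $\beta_0<1$, one has $-\beta_0\le\del_\mu\mu^\flat\le-1/C$ almost everywhere.
\end{itemize}
Necessarily $\beta_0\ge1/2$. Fix $\beta\in(\beta_0,1)$, with $\beta<\beta_*$ if $\beta_0<\beta_*$, and put $\theta=1-\beta$. For $u=(a,z)$ we write
$$
a^\flat=\mu^\flat(u),\qquad a^\sharp=b^*(u,a^\flat),\qquad u^\flat=H(u,a^\flat),\qquad u^\sharp=H(u,a^\sharp).
$$
The hypotheses are invariant under $\mu\mapsto-\mu$, so we usually take $a\ge0$.

\begin{lemma}[Bounds on the kinetic function]\label{kin}
Let $\delta$ be small and $a>0$. Then
$$
-\beta a\le a^\flat\le a^\sharp\le-\theta a,\qquad |a^\flat|\ge a/3 .
$$
If $v$ lies on the $i$-Hugoniot or $i$-integral curve of $u$, and $b=\mu(v)\in[0,a]$, then
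$$
0\le b^\flat-a^\flat\le\beta(a-b),\qquad a^\sharp\le b^\sharp .
$$
\end{lemma}

\begin{proof}
The first line follows from (K) and \eqref{star}. These also give $\del_\mu a^\sharp\le-(1-\beta_0)+O(\delta)$. The second line follows by integrating in $\mu$, since $|z(v)-z(u)|\lesssim\delta^2(a-b)$.
\end{proof}

For $a>0$, an $i$-shock from $u$ to $H(u,b)$ is \emph{admissible} if $a^\sharp\le b<a$ (type $\sC$) or if $b=a^\flat$ (type $\sN$). The definition for $a<0$ is symmetric. Admissible shocks strictly decrease $|\mu|$, and they dissipate entropy by \eqref{prod}. Rarefactions (type $\sR$) increase $|\mu|$.

\subsection{Wave curves}

We use the solver of Hayes and LeFloch \cite{HL}. The \emph{$i$-fan} $(u,\sigma)$ starts at $u$ and ends at a state $\psi_i(u,\sigma)$ where $\mu=b=a+\sigma$. For $a=0$ it is a rarefaction. For $a>0$ it is
$$
\sR\ \ (b\ge a),\qquad \sC\ \ (a^\sharp\le b<a),\qquad \sN\sC\ \ (a^\flat<b<a^\sharp),\qquad \sN\ \ (b=a^\flat),\qquad \sN\sR\ \ (b<a^\flat).
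$$
The fan is \emph{elementary} if it is a single wave, and \emph{crossing} if $ab<0$.

Put $Z(u,\sigma)=z(\psi_i(u,\sigma))-z(u)$. By \eqref{three}, $Z$ is continuous at $b=a^\sharp$. It is thus a continuous selection among finitely many Lipschitz functions, and so is Lipschitz. All values of $\mu$ in a crossing fan are $O(|\sigma|)$. Hence \eqref{hug} gives $|Z|\lesssim|\sigma|^3$ and $|\nabla Z|\lesssim\sigma^2$.

For $j\ne i$, let $R_j(u,\sigma)$ be the integral curve and $H_j=R_j+O(\sigma^3)$ the Hugoniot curve. If $j$ is linearly degenerate, put $\psi_j=R_j$. Otherwise put
$$
\psi_j=R_j+\phi_0\big(g_j(u)/\sigma\big)(H_j-R_j),
$$
where $\phi_0$ is smooth, equals $1$ on $(-\infty,-1]$, and vanishes on $[1,\infty)$.

Call a $j$-wave \emph{tame} if the field is linearly degenerate, or if $|\sigma|$ is less than a small fixed multiple of $|g_j(u)|$. For tame waves, $\psi_j$ is Lax's $C^2$ wave curve, and the entropy inequality is equivalent to Lax's inequalities. Only tame waves will occur.

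For every family $k$ we now have
\begin{equation}\label{lip}
\psi_k(u,\sigma)=u+\sigma\,\widetilde r_k(u,\sigma),\qquad \widetilde r_k\ \text{Lipschitz},\qquad \widetilde r_k(u,0)=r_k(u).
\end{equation}
The composition of $\psi_1,\dots,\psi_N$ is therefore, as a function of the strengths, a small Lipschitz perturbation of an invertible affine map. So two nearby states determine unique strengths $(\sigma_1,\dots,\sigma_N)$, which depend on them in a Lipschitz way. When the $j$-waves are tame, this defines the Riemann solution. By uniqueness, cutting it at one of its values produces two Riemann solutions.

\section{Existence theory with a kinetic relation}\label{S3}

\subsection{Objectives and statements}

\begin{definition}
A \emph{nonclassical entropy solution} is a weak solution of \eqref{sys} which has uniformly bounded variation in $x$, is Lipschitz in time with values in $L^1_{\rm loc}$, and has the following property. At $\mathcal H^1$-almost every jump point, the jump is an admissible $i$-shock, or a Lax shock or contact discontinuity of a family $j\ne i$.
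\end{definition}

This definition excludes the Lax shocks with $b<a^\sharp<0<a$. The classical solution therefore does not satisfy it in general. We take all initial data to be right-continuous.

\begin{theorem}[Arbitrarily many phase boundaries]\label{thmB}
Assume {\rm(K)}. For every $M\ge1$ there are $\kappa,\delta_1>0$ with the following property. Suppose that $\|u_0\|_\infty\le\delta_1$ and that, for some $\rho>0$,
$$
|\mu(u_0)|\ge\rho,\qquad \TV(u_0)\le M\rho,\qquad |z(u_0)-z(u_0(-\infty))|\le\kappa\rho .
$$
Let $n$ be the number of sign changes of $\mu(u_0)$. Then there is a global nonclassical entropy solution with data $u_0$. For every $t$, the function $\mu(u(t))$ changes sign at most $n$ times, and
$$
\TV(u(t))\le C(1+n)\TV(u_0),\qquad |\mu(u(t))|\ge4^{-n-1}\rho .
$$
\end{theorem}

\begin{corollary}[Splitting--merging patterns; compare \cite{KLL}]\label{cor}
Assume {\rm(K)} and let $\eta_0>0$. There are $\kappa,\delta_1>0$ with the following property. Let $u_*\in\BB(\delta_1)$ with $a_*=\mu(u_*)>0$. Let $u_0$ be the step from $u_*$ to $u_*^\sharp$ plus a function $v_0$ with $\|v_0\|_\infty+\TV(v_0)\le\kappa a_*$. Then a global nonclassical entropy solution exists. For each $t$ there are $y\le y'$ such that, on $(-\infty,y)$, $(y,y')$, and $(y',\infty)$, it has variation at most $\eta_0a_*$ and lies within $\eta_0a_*$ of $u_*$, $u_*^\flat$, and $u_*^\sharp$, respectively.
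\end{corollary}

For general data we need the phases to be invariant under the other families.
\begin{itemize}
\item[(P)] Each family $j\ne i$ is genuinely nonlinear or linearly degenerate, and its Hugoniot and integral curves through points of $\MM$ remain in $\MM$. Moreover, $|\nabla_z\mu^\flat|\lesssim|\mu|$.
\end{itemize}
The last requirement is automatic if $\mu^\flat$ is $C^{1,1}$ in each closed phase. The invariance holds whenever $f$ commutes with a reflection in a hyperplane which reverses $r_i(0)$. A fully coupled example is the flux $f(p,q)=(p^3+pq,\ q+(p^2+q^2)/2)$.

\begin{theorem}[General data of small total variation]\label{thmA}
Assume {\rm(K)} and {\rm(P)}, with $\beta_0^3+\beta_0<1$. There is $\delta_1>0$ such that every $u_0$ with $\|u_0\|_\infty+\TV(u_0)\le\delta_1$ gives rise to a global nonclassical entropy solution satisfying
$$
\TV(u(t))\le C\,\TV(u_0),\qquad t\ge0 .
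$$
\end{theorem}

We prove the two theorems together. We call the situation of Theorem~\ref{thmB} the \emph{separated setting}, and that of Theorem~\ref{thmA} the \emph{invariant setting}.

\subsection{Generalized wave strength and interaction patterns}

Put $\varepsilon=\theta^2/8$ and introduce the smooth functions
$$
\Pi(u,b)=-b\,b^*\big(b^*+\varepsilon(b+b^*)\big),\qquad
Y(u,b,c)=\Pi(u,b)+bc(c-b)-\Pi(u,c).
$$
By \eqref{star},
\begin{equation}\label{Pi}
\Pi(u,b)=-b(a+b)\big((1+\varepsilon)a+b\big)+b\,\Pi_1(u,b),
\end{equation}
where $\Pi_1$ is smooth and $O(|a|^3+|b|^3)$. The function $Y$ vanishes for $c=b$. It also vanishes for $c=b^*$, because $*$ is an involution. Dividing by these two factors and comparing cubic terms, we obtain
\begin{equation}\label{Y}
Y(u,b,c)=(c-b)(c-b^*)\big(\varepsilon a+(c-b^*)+O(a^2+b^2+c^2)\big).
\end{equation}

For an elementary wave issuing from $u$, along which $\mu$ goes from $a$ to $b$, define
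$$
\begin{array}{c|ccc}
 & S & P & W_l\quad(l=0,1,2)\\ \hline
\text{rarefaction} & |b|-|a| & 0 & \int\lam_i^l\,d(\mu^2)\\
\text{shock with } ab\ge0 & |a|-|b| & |ab(a-b)| & (a^2-b^2)\lamb^{\,l}\\
\text{shock with } ab<0 & |a|-|b| & \Pi(u,b) & (a^2-b^2)\lamb^{\,l}
\end{array}
$$
For a fan, add the contributions of its waves. Define also, from the two ends of the fan,
$$
D=(\theta|a|-\beta|b|)^+\quad\text{if } ab\ge0,\qquad D=(\theta|a|-|b|)^+\quad\text{if } ab<0 .
$$
A function of fans is \emph{additive} if, whenever a fan is cut in two, its value is the sum of the values on the two parts.

\begin{lemma}[Properties of the strengths]\label{prop}
The functions $Z,S,P,D,W_0,W_1$ of $(u,\sigma)$ are additive and Lipschitz. The Lipschitz constants are $O(1)$ for $S,D$ and $O(\delta)$ for the others. Moreover,
$$
\tfrac\theta2|\sigma|\le S\le|\sigma|,\qquad P\ge0,\qquad |\nabla_uP|\lesssim\delta|\sigma|,\qquad |\nabla_uW_l|\lesssim|\sigma| ,
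$$
and $S=|\sigma|$ for noncrossing fans. Under {\rm(P)}, for $j\ne i$ and $G=S$ or $D$,
\begin{equation}\label{trans}
|G(\psi_j(u,p),\sigma)-G(u,\sigma)|\lesssim|p\,\sigma| .
\end{equation}
\end{lemma}

\begin{proof}
By Lemma~\ref{kin}, $D$ vanishes on rarefactions, on nonelementary fans, and on the parts of such fans. So $D$ is additive. The other functions are additive by definition.

At $b=a^\sharp$, the function $S$ is continuous because $|a^\sharp|\le|a^\flat|$. The $W_l$ are continuous because the three speeds agree, and $P$ is continuous because $Y(u,a^\flat,a^\sharp)=0$. Continuity elsewhere is clear. The bounds follow by differentiating each formula and using $|a|+|b|=|\sigma|$ for crossing fans.

Under (P) we have $\mu(\psi_j(u,p))=a(1+O(p))$. Also $|\nabla_zG|\lesssim|\sigma|$, since $z$ enters only through the formula $S=|a|-2|a^\flat|+|b|$ for $\sN\sR$. Finally, at fixed $\sigma$, the derivative $\del_aG$ vanishes unless $|a|\lesssim|\sigma|$; for $D$ this uses $\theta<\beta$. These three facts give \eqref{trans}.
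\end{proof}

\begin{definition}
The \emph{generalized strength} of an $i$-fan is
$$
\Sigma_i=S+KP-\zeta D .
$$
Here $K$ is large, $\zeta=0$ in the separated setting, and $\zeta>0$ is a small fixed constant in the invariant setting. For $j\ne i$, put $\Sigma_j=|\sigma|-K\sigma^2$ for a shock, and $\Sigma_j=|\sigma|$ for a rarefaction or a contact.
\end{definition}

We always choose $\delta$ after $K$, so that $K\delta$ is small. Then $\Sigma_k$ is comparable to $|\sigma|$, and $\Sigma_i$ is Lipschitz. These constants, and all those below, are \emph{independent of $K$}.

For two consecutive fans and a function $G$, define the \emph{defect}
$$
\dd G=G(u,\sigma')+G(\psi_i(u,\sigma'),\sigma'')-G(u,\sigma'+\sigma'').
$$
Let $a$, $b=a+\sigma'$, and $c=b+\sigma''$ be the three values of $\mu$. The pair is \emph{trivial} if it is a single fan cut in two. All our defects then vanish.

For $a\ge0$, the nontrivial pairs of elementary waves are as follows.
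\begin{enumerate}
\item[Case 1.] Two shocks with $a>b>c\ge0$.
\item[Case 2.] Two shocks with $a>b>0>c\ge a^\sharp$.
\item[Case 3.] Two shocks with $b<c\le0<a$ and $c\ge a^\sharp$.
\item[Case 4.] \textbf{Transmission} $\sC\sN\to\sN\sC$: $a>b>0$ and $c=b^\flat<a^\sharp$.
\item[Case 5.] \textbf{Annihilation}: two shocks with $b<0<c<a$.
\item[Case 6.] \textbf{Cancellation}: $\sR\sC$, $\sR\sN$, or $\sC\sR$ with $c\ge a^\flat$.
\item[Case 7.] $\sC\sR$ with $c<a^\flat$.
\end{enumerate}
To see that the list is complete, consider two shocks with $c<a^\sharp$. If $b>0$, then $c<b^\sharp$ by Lemma~\ref{kin}, so the second shock is $\sN$. If $b<0$, then $b<c<a^\sharp$, so the first is $\sN$ and the pair is trivial. In Cases 1, 2, 3, and 5, the outgoing fan is a single shock $\sC$.

\subsection{Interaction estimates}

\begin{proposition}[Interactions within the concave-convex family]\label{ii}
Let $K$ be large and $K\delta$ small. For each pair of consecutive $i$-fans there is a number $I_i$, with $0\le I_i\lesssim\delta(|\sigma'|+|\sigma''|)$, such that
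\begin{equation}\label{good}
|\dd Z|+|\dd W_0|+|\dd W_1|\le CI_i,\qquad \dd\Sigma_i\ge C^{-1}KI_i-CA .
\end{equation}
Here $A=K|a|^3$ if we are in the separated setting and both fans are crossing, and $A=0$ otherwise.
\end{proposition}

\begin{proof}
\textbf{Step 1. The errors in Cases 1--5.} Define
$$
I_i=\begin{cases}(a-b)(b-c)(a-c)&\text{in Case 1},\\ ab(a-b)&\text{in Cases 2 and 4},\\ a(c-b)(c-b^*)&\text{in Case 3},\\ a^2|b|&\text{in Case 5}.\end{cases}
$$
In Case 3 we have $c\ge b^*$. Indeed, $b^*=a^\sharp$ if the first shock is $\sN$, and $b^*\le b$ if it is $\sC$.

Let $G$ be $Z$, $W_0$, or $W_1$. Its formula for shocks defines a smooth antisymmetric function $\gamma$ on all $i$-Hugoniot pairs, admissible or not. With $v=H(u,b)$, put
$$
\mathcal E(u,b,c)=\gamma(u,v)+\gamma(v,H(v,c))-\gamma(u,H(u,c)).
$$
This smooth function vanishes if $b=a$, $c=b$, or $c=a$. By \eqref{three} it also vanishes if $c=b^*$. Successive division gives
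$$
|\mathcal E|\lesssim|a-b|\,|b-c|\,\min(|a-c|,|c-b^*|).
$$
In Cases 1, 2, 3, and 5, it follows that $\dd G=\mathcal E(u,b,c)=O(I_i)$. In Case 4 we have $\dd G=\mathcal E(u,b,c)-\mathcal E(u,a^\flat,c)$. There $0\le c-a^\flat\le a-b$ and $b\ge|c|\ge\theta a$, so again $\dd G=O(I_i)$.

In all five cases $|\mu|$ decreases along both the incoming and the outgoing waves. Hence $\dd S=0$.

\smallskip
\textbf{Step 2. The cubic correction.} We show that $\dd P\gtrsim I_i$ in Cases 1--4. In Case 1, $\dd P=I_i$ identically. In Case 3, $\dd P=Y(u,b,c)\ge\varepsilon I_i/2$ by \eqref{Y}.

In Cases 2 and 4, put $X=ab(a-b)+\Pi(v,c)-\Pi(u,c)$. By \eqref{Pi},
$$
\frac X{a-b}=(a-|c|)(b-|c|)+c^2-\varepsilon|c|(a+b-|c|)+O(a^2|c|).
$$
Since $|c|\le\beta b$, the first product is at least $\theta^2ab$. The term with $\varepsilon$ has modulus at most $\theta^2ab/4$. Therefore
\begin{equation}\label{X}
X\ge(a-b)c^2+\tfrac12\theta^2I_i .
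\end{equation}
In Case 2, $\dd P=X$. In Case 4, $\dd P=X-Y(u,a^\flat,c)$. Put $\tau=a^\sharp-c\in(0,|c|)$. By \eqref{Y},
$$
-Y(u,a^\flat,c)=(c-a^\flat)\,\tau\,\big(\varepsilon a-\tau+O(a^2)\big)\ge-(a-b)c^2,
$$
and \eqref{X} absorbs this loss.

In Case 5 each of the three values of $P$ is $O(a^2|b|)$, so $|\dd P|\lesssim I_i$. In the separated setting $KI_i\le A$ in this case. Thus \eqref{good} is proved in Cases 1--5 in that setting.

\smallskip
\textbf{Step 3. The correction $D$.} In Cases 1--5, write the incoming values of $D$ as $x^+,y^+$ and the outgoing value as $w^+$, where $x,y,w$ are the expressions in the definition of $D$. Then
$$
-\dd D=w^+-\max(0,x,y,x+y).
$$
Direct computation gives
$$
\begin{array}{c|ccc}
\text{Case}&w-x&w-y&w-x-y\\ \hline
1&\beta(b-c)&\theta(a-b)&(\beta-\theta)b\\
2,\,4&\beta b-|c|&\theta(a-b)&(\beta-\theta)b\\
3&|b|-|c|&\text{(not needed)}&\beta|b|-\theta|c|\\
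5&|b|-\beta c&\theta(a-|b|+c)&\beta|b|+\theta c
\end{array}
$$
All entries are nonnegative. In Case 3 we also have $y=\theta|b|-\beta|c|\le\beta w\le w^+$. Hence $\dd D\le0$.

In Case 5 we have $c\le\beta|b|\le\beta^2a$. The three entries are then $\gtrsim|b|$, and
\begin{equation}\label{threshold}
w=\theta a-\beta c\ge(1-\beta-\beta^3)\,a .
\end{equation}
In the invariant setting $\beta<\beta_*$, so $-\dd D\gtrsim|b|$. This dominates $KI_i=Ka^2|b|$. Thus \eqref{good} holds in Cases 1--5 in both settings.

\smallskip
\textbf{Step 4. Cancellation.} In Case 6 we claim that $\dd S\gtrsim\min(|\sigma'|,|\sigma''|)$. For $\sC\sR$,
$$
\dd S=2\min(a-|b|,\,|c|-|b|).
$$
If the rarefaction comes first, we may assume $0\le a<b$. For $c\ge a^\flat$ we get $\dd S=2\min(b-a,\,b-|c|)$. For $c<a^\flat$ we use $c\ge b^\flat$ and Lemma~\ref{kin}:
$$
\dd S=2(b-a)-2(|c|-|a^\flat|)\ge2\theta(b-a).
$$
This proves the claim.

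Any Lipschitz $G$ with $G(u,0)=0$ satisfies $|\dd G|\lesssim\operatorname{Lip}(G)\min(|\sigma'|,|\sigma''|)$. So \eqref{good} holds with $I_i=\delta\min(|\sigma'|,|\sigma''|)$, provided $\zeta$ and $K\delta$ are small. This fixes $\zeta$.

\smallskip
\textbf{Step 5. General fans.} Consider three consecutive fans with values $m_0,\dots,m_3$ of $\mu$. Write $\dd G_{pqr}$ for the defect with values $m_p,m_q,m_r$, based at the $p$-th of the four states. Expanding the definitions gives
$$
\dd G_{013}+\dd G_{123}=\dd G_{012}+\dd G_{023}+O\big(\operatorname{Lip}(G)\,|\dd Z_{012}|\big).
$$
This gives two rules for a pair with values $(a,b,c)$.
\begin{itemize}
\item If the first fan is cut at the value $m$, then \eqref{good} follows from \eqref{good} for $(m,b,c)$ and $(a,m,c)$.
\item If the second fan is cut at $m$, it follows from \eqref{good} for $(a,b,m)$ and $(a,m,c)$.
\end{itemize}
In each rule we add the two numbers $I_i$. The remainder is $O(I_i)$ and is absorbed because $K$ is large.

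We apply these rules a bounded number of times, in the following order.
\begin{enumerate}
\item In Case 7, cut the rarefaction at $a^\flat$. This gives Case 6 and a trivial pair. All elementary pairs are now covered.
\item If the first fan is $\sN$ and the second is not elementary, cut the second at $b^\flat$. Both new pairs are elementary, since $a$, $b^\flat$, and $c$ have the same sign.
\item If the first fan is not elementary and the second is, cut the first at $a^\flat$. This gives an elementary pair and a pair beginning with $\sN$.
\item If the second fan is not elementary, cut it at $b^\flat$. In both new pairs the second fan is elementary.
\end{enumerate}
In these reductions, a pair of two crossing fans arises only from such a pair with the same left value $a$. This accounts for the term $A$.
\end{proof}

For two tame waves of a family $j\ne i$ in the same phase, put $I_j=|\sigma'\sigma''|$ if one of them is a shock, and $I_j=0$ otherwise. In the invariant setting the phase is irrelevant. Then
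\begin{equation}\label{jj}
|\psi_j(\psi_j(u,\sigma'),\sigma'')-\psi_j(u,\sigma'+\sigma'')|\lesssim I_j,\qquad \dd\Sigma_j\ge KI_j .
\end{equation}
The first bound holds because Lax's curves are $C^2$. For two shocks, $\dd\Sigma_j=2K\sigma'\sigma''$. For a shock and a rarefaction, $\dd\Sigma_j\ge(2-CK\delta)\min(|\sigma'|,|\sigma''|)$.

Now let $\sigma',\sigma'',\sigma\in\RR^N$ be the strengths of the Riemann problems $(u_1,u_2)$, $(u_2,u_3)$, and $(u_1,u_3)$. Write $[G]$ for the outgoing value of a quantity minus its two incoming values. Let $\chi=1$ if the $i$-fan is crossing, and $\chi=0$ otherwise. Put
$$
\Delta=\sum_{j>k}|\sigma'_j\sigma''_k|,\qquad L=\chi'\sum_{j<i}|\sigma_j''|+\chi''\sum_{j>i}|\sigma_j'|,\qquad A=K\chi'\chi''|\sigma_i'|^3 .
$$
In the invariant setting, put $L=A=0$ instead. In the separated setting we require, with a large constant $C_0$,
\begin{equation}\label{sep}
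\sum_{j\ne i}(|\sigma_j'|+|\sigma_j''|)+\delta(|\sigma'|+|\sigma''|)\le C_0^{-1}\min_{p=1,2,3}|\mu(u_p)| .
\end{equation}

\begin{proposition}[Interactions of Riemann solutions]\label{full}
There are numbers $I_k\ge0$, with sum $I$, such that
\begin{align}
|\sigma-\sigma'-\sigma''|+|[W_0]|+|[W_1]|&\le C(\Delta+I),\label{f1}\\
[\Sigma_k]&\le-C^{-1}KI_k+C(\Delta+I+L+A),\qquad 1\le k\le N.\label{f2}
\end{align}
\end{proposition}

\begin{proof}
Starting from $u_1$, apply the wave maps with strengths $\sigma_1',\dots,\sigma_N',\sigma_1'',\dots,\sigma_N''$. We transform this list in three stages.

First, reach the order $\sigma_1',\sigma_1'',\dots,\sigma_N',\sigma_N''$ by adjacent transpositions. By \eqref{lip}, transposing $\sigma_j'$ and $\sigma_k''$ moves all later states by $O(|\sigma_j'\sigma_k''|)$.

Second, for $k=N,\dots,1$, replace $\sigma_k',\sigma_k''$ by their sum. Proposition~\ref{ii} or \eqref{jj} supplies $I_k$ and the gain in $\Sigma_k$. Later states move by $O(I_k)$.

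The final state is now $u_3+O(\Delta+I)$, which gives the bound on $\sigma-\sigma'-\sigma''$. Third, replace $\sigma'+\sigma''$ by $\sigma$.

In the separated setting, $\Delta+I\lesssim\delta(|\sigma'|+|\sigma''|)$. By \eqref{sep}, the value of $\mu$ before, between, and after the $i$-fans stays within $\frac12\min_p|\mu(u_p)|$ of $\mu(u_1)$, $\mu(u_2)$, and $\mu(u_3)$, respectively. So all $j$-waves are tame and each lies within one phase, and the transpositions preserve $\chi'$ and $\chi''$.

The displacements just listed change each $\Sigma_k$ and $W_l$ by $O(\Delta+I)$. It remains to estimate the changes for the two transposed waves themselves. When a wave of strength $p$ passes an $i$-fan of strength $\sigma_i$, Lemma~\ref{prop} shows that $W_l$ and $KP$ change by $O(|p\sigma_i|)$. In the invariant setting the same holds for $S$ and $D$, by \eqref{trans}, and $\Sigma_j$ does not depend on the base state.

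In the separated setting, $S$ and $\Sigma_j$ change only in a transposition with a crossing fan. Then $S$ changes by $O(|p|)$, and $\Sigma_j$ by at most $Kp^2\le|p|$. These terms add up to $O(L)$.
\end{proof}

\subsection{Interaction potential and global estimates}\label{global}

We use Glimm's staggered scheme \cite{Glimm}. The space step is $h$, the time step is $\tau$, and $h/\tau$ is fixed and exceeds all wave speeds in modulus. The sampling points are independent and uniformly distributed. The initial values are point values of $u_0$, replaced by $u_0(\pm\infty)$ for $\pm x>1/h$.

At each time level we have a finite \emph{chain} of states beginning with $\bar u=u_0(-\infty)$. Neighboring states are joined by Riemann solutions, which we call \emph{links}. A time step consists of \emph{insertions}, which cut a link at one of its values, followed by \emph{deletions} of the old states, performed one at a time.

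With superscripts numbering the links, put
$$
V=\sum_{p,k}\Sigma_k^p,\qquad Q=\sum_{p<q}\sum_{j>k}\Sigma_j^p\Sigma_k^q,\qquad \mathcal N=\sum_p\chi^p,
$$
$$
Q_1=\sum_{p<q}\Big(\chi^p\sum_{j<i}|\sigma_j^q|+\chi^q\sum_{j>i}|\sigma_j^p|\Big).
$$
Insertions change none of these quantities. At a deletion, Proposition~\ref{full} gives
$$
[V]\le-C^{-1}KI+C(\Delta+I+L+A),\qquad [Q]\le-C^{-1}\Delta+CV(\Delta+I+L+A).
$$

\begin{proposition}[Uniform bounds]\label{bounds}
Under the hypotheses of Theorem~\ref{thmB} or Theorem~\ref{thmA}, the scheme is defined for all times and all sampling sequences. It satisfies the bounds stated in that theorem. The sum of $\Delta+I$ over all deletions is bounded uniformly in $h$ and in the sampling.
\end{proposition}

\begin{proof}
\textbf{The invariant setting.} Put $\Upsilon=V+KQ$. If $K$ is large and $KV\le1$, then
\begin{equation}\label{dec}
[\Upsilon]\le-C^{-1}K(\Delta+I).
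\end{equation}
Initially $\Upsilon\lesssim\TV(u_0)$, and every state lies within $CV$ of $\bar u$. For small $\delta_1$, induction shows that $KV\le1$ persists and that the states remain in $\BB(\delta)$.

\smallskip
\textbf{The separated setting.} Here $n\le M$ and $\rho\le\delta_1$. Put
$$
\Upsilon=V+KQ+\Lambda(Q_1+\rho^2\mathcal N).
$$
At a deletion satisfying \eqref{sep}, we have
$$
[\mathcal N]=-2\chi'\chi'',\qquad [Q_1]\le-L+Cn(\Delta+I).
$$
Suppose that $KV\le1$ and $KV^3\le\rho^2$. Then $A\lesssim\rho^2\chi'\chi''$, so a fixed large $\Lambda$ absorbs $L$ and $A$. For $K\ge CM$ we again obtain \eqref{dec}. Initially
$$
\Upsilon\lesssim(1+n)\TV(u_0)\lesssim M^2\rho .
$$
For small $\delta_1$, the two conditions on $V$ therefore persist, and the states remain in $\BB(\delta)$, as long as \eqref{sep} holds. It remains to propagate \eqref{sep}.

Let $E$ be the sum of $\sum_k|\sigma_k-\sigma_k'-\sigma_k''|$ over the deletions already performed. By \eqref{f1} and \eqref{dec}, $E\lesssim M^2\rho/K$. For a state $v$ of the chain or of a link, let $w_k(v)$ be the total \emph{signed} strength of the $k$-waves on its left. Put $m(v)=\mu(\bar u)+w_i(v)$. By \eqref{lip},
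\begin{equation}\label{linear}
v=\bar u+\sum_kw_k(v)\,r_k(\bar u)+O(M^4\rho^2).
\end{equation}
For $j\ne i$, this gives $|w_j|\lesssim\kappa\rho+M^4\rho^2$ initially. An insertion does not increase $\max|w_j|$. A deletion changes each $w_k$ by at most the increment of $E$.

Fix $\eta\ll4^{-M}$. Choose $K$ large, and then $\kappa$, $\delta$, and $\delta_1$ small. We obtain
\begin{equation}\label{eta}
E\le\eta\rho,\qquad \sum_{j\ne i}|w_j(v)|\le\eta\rho,\qquad |\mu(v)-m(v)|\le\eta\rho,\qquad \delta V\le\eta\rho .
\end{equation}

Let $\ell=4^{-n}\rho/2$, and let $q(v)$ be the number of phase changes to the right of $v$. We claim that every state of the chain satisfies
\begin{equation}\label{min}
|m(v)|\ge4^{q(v)}\ell-E .
\end{equation}
This holds initially. Together with \eqref{eta}, it implies $|\mu(v)|\ge\ell/2$, the tameness of all $j$-waves, and \eqref{sep} for the next deletion. That deletion does not increase $q$, so it preserves \eqref{min}.

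Now insert $v$ between $v_-$ and $v_+$. If the link is not crossing, $m(v)$ lies between $m(v_-)$ and $m(v_+)$, which have the same sign. If it is crossing, then either $v$ has the same $m$ and $q$ as one of $v_\pm$, or $q(v)=q(v_-)-1$ and $m(v)$ lies between $m(u^\flat)$ and $m(v_+)$. Here $u$ is the left state of the $i$-fan, so $m(u)=m(v_-)$. By Lemma~\ref{kin} and \eqref{eta}, $m(u^\flat)$ has the sign of $m(v_+)$, and
$$
|m(u^\flat)|\ge\tfrac13\big(4^{q(v_-)}\ell-2\eta\rho\big)-\eta\rho\ge4^{q(v_-)-1}\ell .
$$
This proves \eqref{min} and closes the induction.
\end{proof}

\subsection{The kinetic relation in the limit}

\begin{proof}[Proof of Theorems~\ref{thmB} and~\ref{thmA}]
We use Glimm's consistency theorem \cite{Glimm}, \cite[Chap.~XIII]{Dafermos} in the following form. Suppose that the Riemann solutions satisfy \eqref{sys} and that the approximations are uniformly bounded in $L^\infty$ and in variation. Then, for almost every sampling, a subsequence of $h=2^{-1},2^{-2},\dots$ converges in $L^1_{\rm loc}$, at every time, to a weak solution $u$ of \eqref{sys} with data $u_0$. The limit is Lipschitz in time.

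By Proposition~\ref{bounds}, this applies and $u$ has the stated bounds. It remains to identify its jumps.

Up to an $\mathcal H^1$-null set, the jump set is covered by countably many $C^1$ curves, and the Rankine--Hugoniot and entropy conditions hold on it \cite[Chap.~I]{Dafermos}. The speeds are bounded, so we may take the curves to be graphs $\Gamma=\{x=y(t)\}$.

Jumps of a family $j\ne i$ are tame. In the separated setting, this is because $z(u)$ has oscillation $O(\eta\rho)$ by \eqref{linear}, while $|\mu|\ge\ell/2$. These jumps therefore satisfy Lax's inequalities. We turn to the $i$-jumps.

\smallskip
\textbf{Step 1. Wave measures.} Let $\mathcal W$ be the compact set of triples $(v,\sigma,e)$ with $v\in\overline{\BB(\delta)}$, $e=\pm1$, and $e\sigma\ge0$, such that either $\sigma=0$ or $(v,\sigma)$ is an admissible shock. Represent an $i$-shock by a mass $|\sigma|$ at its triple. Represent an $i$-rarefaction by the measure $|d\mu|$ on the triples $(v,0,e)$ along it, where $e$ is its direction.

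For $\Theta\in C^1$, define the continuous function
$$
\Theta^\#(v,\sigma,e)=e\,\frac{\Theta(H(v,\mu(v)+\sigma))-\Theta(v)}\sigma ,
$$
which equals $e\,\del_\mu\Theta(v)$ at $\sigma=0$. The speed $\lam$ and the weight $\varpi=|2\mu(v)+\sigma|$ are also continuous on $\mathcal W$. The weight vanishes only if $\sigma=0$ and $v\in\MM$.

During each time step, place the measure of each $i$-fan at its mesh point. This defines measures on $(0,\infty)\times\RR\times\mathcal W$ whose time marginals are bounded by a constant times $dt$. Let $\nu$ be a weak limit. Let $\omega_l$ be the projection of $\varpi\lam^l\nu$ to the $(t,x)$-plane; it is the limit of the measures built from $W_l$. For $j\ne i$, define $\pi_{j,0}$ and $\pi_{j,1}$ in the same way from the absolute $j$-strengths, weighted by $1$ and by the speed.

\smallskip
\textbf{Step 2. Balance laws.} We claim that
\begin{equation}\label{bal}
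\del_t\omega_0+\del_x\omega_1,\qquad \del_t\omega_1+\del_x\omega_2,\qquad \del_t\pi_{j,0}+\del_x\pi_{j,1}
\end{equation}
are finite measures. Let $G$ be $W_0$, $W_1$, or $|\sigma_j|$. The sum of $|[G]|$ over all deletions is uniformly bounded. For $W_0$ and $W_1$ this follows from \eqref{f1} and Proposition~\ref{bounds}. For $|\sigma_j|$, these results bound the positive increments, and hence the negative ones as well.

Let $\varphi\in C_c^2((0,\infty)\times\RR)$, and let $X_p$ be the sum of $G\varphi$ over the mesh points at level $p$. A wave of speed $\xi$ is sent to the next mesh point on its right with probability $(1+\xi\tau/h)/2$, and otherwise to the left. Its expected displacement is $\xi\tau$. Thus $X_{p+1}-X_p$ is the sum of four terms:
\begin{itemize}
\item the integral over this step of $(\del_t\varphi,\del_x\varphi)$ against the discrete pair of measures in \eqref{bal};
\item an error $O_\varphi(h^2)$;
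\item a martingale difference of size $O_\varphi(h)$;
\item a term bounded by $\|\varphi\|_\infty\sum|[G]|$, summed over the deletions of this step.
\end{itemize}
The sum of the martingale differences has variance $O_\varphi(h)$. Almost surely it tends to zero along the dyadic values of $h$, for every $\varphi$ in a countable dense family. We choose the sampling with this additional property. Summing over $p$ proves the claim.

Now test \eqref{bal} with $\varphi(t,x)\,\epsilon\,\phi((x-y(t))/\epsilon)$, where $\phi\in C^1_c(\RR)$ and $\phi'(0)=1$, and let $\epsilon\to0$. With $s=y'(t)$, dominated convergence gives, on $\Gamma$,
$$
\omega_1=s\,\omega_0,\qquad \omega_2=s\,\omega_1,\qquad \pi_{j,1}=s\,\pi_{j,0}.
$$
Restrict attention to the $i$-jumps on $\Gamma$. There $s$ is separated from the $j$-speeds, so $\pi_{j,0}=0$.

For the piecewise constant approximations, $\del_x\Theta(u)$ equals the integral of $\Theta^\#$ against the wave measure, up to an error bounded by a multiple of the $j$-strengths. Pass to the limit, restrict to the $i$-jumps on $\Gamma$, and disintegrate $\nu=\nu_t\,dt$ there. For almost every such $t$ we obtain
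\begin{equation}\label{mom}
\int\varpi\,(\lam-s)^2\,d\nu_t=0,\qquad \int\Theta^\#\,d\nu_t=\Theta(u_+)-\Theta(u_-).
\end{equation}
The second identity holds for a countable dense set of $\Theta$, and hence for all $\Theta\in C^1$.

\smallskip
\textbf{Step 3. Identification of the jump.} In the conservative variables, put $\Phi(v)=f(v)-f(u_-)-s(v-u_-)$ and $\mathcal Y=\{\Phi=0\}$. Since $\lamb(u_-,\cdot)$ is strictly convex, $\mathcal Y$ has at most three points, and their values of $\mu$ are distinct.

Take $w\in\mathcal Y\setminus\MM$. Let $\Theta_0$ be a smooth function of $\mu$ which equals $1$ near $\mu(w)$, and vanishes near $0$ and near the other values of $\mu$ on $\mathcal Y$. Put $\Theta_k=\phi(k\Phi)\,\Theta_0$, where now $\phi\in C_c^\infty(\RR^N)$ and $\phi(0)=1$.

By \eqref{mom}, $\nu_t$ is carried by three kinds of triples:
\begin{itemize}
\item shocks of speed $s$, across which $\Phi$ does not jump;
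\item triples with $\sigma=0$ and $\lam_i(v)=s$, at which $\del_\mu\Phi=0$;
\item triples with $\sigma=0$ and $v\in\MM$, near which $\Theta_0=0$.
\end{itemize}
In each case $\Theta_k^\#=\phi(k\Phi(v))\,\Theta_0^\#$. Let $k\to\infty$ in \eqref{mom}. If $J(v,v')\ge0$ denotes the $\nu_t$-mass of the shock $v\to v'$ divided by its strength, we get
$$
\sum_{v\in\mathcal Y}J(v,w)-\sum_{v\in\mathcal Y}J(w,v)=\mathbf 1_{w=u_+}-\mathbf 1_{w=u_-}.
$$
Both sides sum to zero over $\mathcal Y$, so the identity also holds at the point of $\mathcal Y\cap\MM$, if there is one. Sum it over the states that can be reached from $u_-$ along shocks with $J>0$. The left side is nonnegative, so $u_+$ is among these states.

Thus a path of at most two admissible shocks of speed $s$ leads from $u_-$ to $u_+$. If it has one shock, we are done. Otherwise let $a>0$, $b$, $c$ be its values of $\mu$. Then $c=b^*$ and $|c|<|b|$. If the first shock were of type $\sC$, we would have $b^*\le b$ for $b\le0$, and $b^*<-b$ for $b>0$ by \eqref{star}. Both contradict $|c|<|b|$. Hence $b=a^\flat$ and $u_+=u_-^\sharp$, and the jump is admissible.
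\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Since $z(u_*^\sharp)-z(u_*)=O(a_*^3)$, Theorem~\ref{thmB} applies with $\rho=\theta a_*/2$, $n=1$, and a fixed $M$. We may take $\eta$ in \eqref{eta} as small as we wish.

Initially, the strengths with $j\ne i$ add up to $O(\kappa\rho)$ in absolute value, and
$$
\Upsilon\le a_*-|a_*^\sharp|+O(\kappa\rho+K\rho^2).
$$
In every chain these strengths therefore add up to $O(\eta\rho)$, and $\sum S\le a_*-|a_*^\sharp|+O(\eta\rho)$. The end states are fixed, shocks lower $|\mu|$, and rarefactions raise it. So the $i$-rarefactions have total strength $O(\eta\rho)$.

Next, each chain consists of three consecutive groups, of which the second may be empty. In the first group $|m-a_*|\le2\eta\rho+E$. In the other two, $m$ is within $C\eta\rho+E$ of $a_*^\flat$ and of $a_*^\sharp$, respectively. If $a_*^\sharp-a_*^\flat$ is below a large fixed multiple of $\eta\rho$, we treat the last two groups as one.

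Deletions preserve this description, and so do insertions within a group. Between the second and third groups the $i$-fan is a shock, so an insertion creates no new value of $m$. At the phase boundary, the new values are $m(u^\flat)=a_*^\flat+O(\eta\rho)$ and the values in a rarefaction from $u^\flat$ to a state of the second group.

Within each group, the oscillation and the rarefactions are $O(\eta\rho)$, and hence so is the variation. The interfaces between the groups move at bounded speed. We conclude by lower semicontinuity of the variation.
\end{proof}

\section{Failure of the total variation bound}\label{S4}

Both examples use the kinetic function $\mu^\flat=-\beta\mu$ with $1/2<\beta<1$. In both systems $b^*=-a-b$, so (K) holds with $\beta_0=\beta$.

\subsection{An infinite cascade above the threshold}

Consider
\begin{equation}\label{ex1}
\del_tm+\del_x(m^3)=0,\qquad \del_tv+\del_x\big(v+\tfrac12m^2-\tfrac34m^4\big)=0 .
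\end{equation}
Here $\mu=m$ and $z=v+m^2/2$. The speeds are $3m^2$ and $1$, and $(m^2+z^2)/2$ is a strictly convex entropy near the origin. The $2$-waves leave $m$ unchanged, so (P) holds.

\begin{theorem}[Blow-up above the threshold]\label{thmC}
Let $\beta_*<\beta<1$. There are $T>0$ and data for \eqref{ex1}, arbitrarily small in $L^\infty$ and in variation, with a bounded weak solution $u$ such that:
\begin{itemize}
\item $u$ is a nonclassical entropy solution on $[0,T']$ for every $T'<T$;
\item $\TV(u(t))=\infty$ for every $t\ge T$.
\end{itemize}
\end{theorem}

\begin{proof}
We translate time so that the blow-up occurs at $t=0$. Put $m_k=\rho(-\beta)^k$ for $k\ge0$, with $\rho$ small. We use the admissible shocks
$$
\sN_k=(m_k,m_{k+1})\ \text{ of speed } n_k=(1-\beta+\beta^2)m_k^2,\qquad \sC_k=(m_k,m_{k+2})\ \text{ of speed } \gamma n_k,
$$
where $\gamma=1+\beta+\beta^2$. Put $r=\beta^{-2}$. Since
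$$
\beta^2\gamma-1=(1+\beta)(\beta^3+\beta-1)>0,
$$
the number $q=(\gamma-r)/(\gamma-1)$ lies in $(0,1)$.

The interactions will be $\sN_0\sN_1\to\sC_0$ and $\sC_k\sN_{k+2}\to\sN_k\sC_{k+1}$. The shock created by an annihilation thus rebuilds the sequence $\sN_0,\sN_1,\dots$, and the annihilation can recur.

\smallskip
\textbf{Step 1. The vertices.} Let $d_{-1}=0$ and $d_0=e_0=1$. For $k\ge1$ and a small $p>0$, put
$$
d_k=(1-q)e_{k-1}+p\,\frac{\gamma r^2-1}{\gamma-1}\,d_{k-2},\qquad
e_k=q\,e_{k-1}-p\,\frac{\gamma(r^2-1)}{\gamma-1}\,d_{k-2}.
$$
For $p$ small, induction gives
$$
\tfrac q2e_{k-1}\le e_k\le q\,e_{k-1},\qquad 0<d_k\le\tfrac4q\,e_k .
$$
Indeed, the induction hypothesis implies $d_{k-2}\le8q^{-2}e_{k-1}$, so the terms containing $p$ are small multiples of $e_{k-1}$.

In the $(t,x)$-plane, put $\mathbf c_k=d_k(1,\gamma n_k)$, $\mathbf n_k=e_k(1,n_k)$, and $\mathbf c_{-1}=0$. The recursion says precisely that
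$$
\mathbf c_k+\mathbf n_k=\mathbf n_{k-1}+p\,\mathbf c_{k-2},\qquad k\ge1 .
$$
For $j\ge0$ and $k\ge-2$, define $B_{j,k}=-p^j\sum_{l>k}\mathbf c_l$, and let $A_j=B_{j,-1}=B_{j,-2}$. Summing the last identity gives, for $k\ge0$,
$$
B_{j,k}-B_{j,k-1}=p^j\mathbf c_k,\qquad B_{j+1,k-2}-B_{j,k}=p^j\mathbf n_k .
$$

\smallskip
\textbf{Step 2. The first component.} For $k\ge0$, place $\sC_k$ on each segment $[B_{j,k-1},B_{j,k}]$ and $\sN_k$ on each segment $[B_{j,k},B_{j+1,k-2}]$. Place $\sN_k$ also on the half-line of speed $n_k$ ending at $B_{0,k-2}$. The first interaction above then occurs at each $A_j$, and the second at each $B_{j,k}$ with $k\ge0$.

We check that there are no other collisions. For $k\ge1$, consider the paths from $B_{j,k-1}$ to $B_{j+1,k-2}$ through $B_{j+1,k-3}$ and through $B_{j,k}$. The first is the graph of a convex function of $t$. The second is the graph of a concave function which is not affine. So the first lies strictly to the left of the second, except at the ends, and both carry the state $m_k$ on their inner side.

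Similarly, the half-line $\sN_{k-1}$, continued by $\sC_{k-2}$ if $k\ge2$, ends at the same point as the half-line $\sN_k$. It has larger speeds, so it lies to the left. Only finitely many vertices precede any time $t<0$. Passing through them in order, we see that consecutive fronts always bound one of the regions just described. Hence fronts meet only at the vertices.

For $t<0$ the fronts accumulate only at $x=0$. Put $m=\rho$ to the left of all fronts and $m=0$ for $x>0$. For $t\ge0$, continue with the classical shock $(\rho,0)$ issuing from the origin. This defines a weak solution of the first equation. The function $|m|$ is nonincreasing in $x$, and $\TV(m(t))\le2\rho/(1-\beta)$.

\smallskip
\textbf{Step 3. The second component.} Fix a time $t_0$ before all the vertices, and take $z(t_0)=0$. The second equation reads
$$
\del_tz+\del_xz=\del_t(m^2/2)+\del_x(3m^4/4).
$$
On a front $(a,b)$ of speed $\lam$, the right side has density $-\mathcal D$ with respect to $dt$, where $\mathcal D=(a^2-b^2)(a-b)^2/4$. So $z(t,x)$ is the sum of $-\mathcal D/(1-\lam)$ over the fronts crossed, since time $t_0$, by the line of speed $1$ arriving at $(t,x)$.

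Along this line $|m|$ is monotone, so $|z|\lesssim\rho^4$. Each front contributes to $z(t)$ a multiple of the indicator function of an interval. For $t<0$ these multiples are summable, locally uniformly in $t$. Thus $u$ is a nonclassical entropy solution before time $0$, and its initial variation is $O(\rho)$.

The $t$-coordinates of the endpoints of the fronts do not depend on $\rho$, and their $x$-coordinates are proportional to $\rho^2$. After excluding countably many $\rho$, no two endpoints lie on a line of speed $1$. Each $A_j$ then emits a contact discontinuity, and the jump of $z$ across it is, up to sign,
$$
\frac{\mathcal D(\sC_0)}{1-\gamma n_0}-\frac{\mathcal D(\sN_0)}{1-n_0}-\frac{\mathcal D(\sN_1)}{1-n_1}
=\tfrac12(m_0-m_1)(m_1-m_2)(n_0-n_1)+O(\rho^6).
$$
This is nonzero for small $\rho$ and does not depend on $j$. For $t\ge0$ all these contacts are present, so $\TV(z(t))=\infty$.
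\end{proof}

\subsection{Amplification without invariance of the phases}

With $m=w-v$, consider
\begin{equation}\label{ex2}
\del_t(w+m^3)+\del_x(m^3)=0,\qquad \del_tv+\del_xv=0 .
\end{equation}
The speeds are $3m^2/(1+3m^2)$ and $1$, and $\mu=m$, $z=v$. The function
$$
\tfrac12(w^2+v^2)+\int_v^w3y(y-v)^2\,dy
$$
is a strictly convex entropy near the origin. The $2$-waves preserve $w$ but not $m$, so (P) fails.

\begin{theorem}[Unbounded amplification]\label{thmD}
Let $1/2<\beta<1$. There are piecewise Lipschitz nonclassical entropy solutions of \eqref{ex2}, on a fixed time interval, whose amplitude and initial variation are arbitrarily small and whose final variation is arbitrarily large.
\end{theorem}

\begin{proof}
In the variables $s=t-x$ and $x$, the system becomes
$$
v=v(s),\qquad \del_sw+\del_x(w-v(s))^3=0 .
$$
Let $J\ge1$ be an integer and $s_0=e^{-\pi J}$. Take $v(s)=\epsilon\rho\sin(\log|s|)$ on $[-1,-s_0]$, and $v=0$ elsewhere. Then $\TV(v)=2J\epsilon\rho$ and $|v'(s)|\le\epsilon\rho/|s|$.

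We first build one cell for $-2\le s\le0$. Put $w=\rho$ to the left of a curve $x=y(s)$ with $y'=(1-\beta+\beta^2)(\rho-v)^2$. On its right, prescribe the trace $w_+=-\beta\rho+(1+\beta)v$. This curve is a shock of type $\sN$. The value $w_+(\tau)$ is transported along
$$
X(s,\tau)=y(\tau)+3\int_\tau^s\big(w_+(\tau)-v(s')\big)^2\,ds' .
$$
For $\tau\le s\le0$ we have $s-\tau\le|\tau|$. Hence
$$
\del_\tau X=-(2\beta-1)(1+\beta)\big(\rho-v(\tau)\big)^2+O(\epsilon\rho^2)\le-\rho^2/C ,
$$
once $\epsilon$ is fixed and small in terms of $\beta$. These characteristics define a Lipschitz solution to the right of the shock. We extend it by $w=-\beta\rho$ beyond $X(s,-2)$.

Farther to the right, return to $w=\rho$ through a profile which is affine at $s=-2$ on an interval of length $100\rho^2$. The derivative of its characteristic map stays above $1/2$ for $s\le0$, so it remains Lipschitz. The whole cell lies in an $x$-interval of length $C\rho^2$.

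Given a small $\eta>0$, choose $n\ge J$ so large that $\rho=\eta/n$ satisfies $Cn\rho^2<s_0$. Place $n$ disjoint cells in $0<x<s_0$, and put $w=\rho$ elsewhere. This defines a solution for $-3/2\le t\le0$ whose only jumps are the $n$ shocks.

At $t=-3/2$ its variation is $O((n+J)\rho)=O(\eta)$. In each cell, the characteristics with $-1\le\tau\le-s_0$ start before $t=0$ and reach $t=0$ without crossing. Therefore
$$
\TV\big(w|_{t=0}\big)\ge n(1+\beta)\TV(v)\ge2J\epsilon\eta .
$$
Since $J$ is arbitrary, the theorem follows.
\end{proof}

\end{document}
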